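# Sharp limits for stepwise selection in sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward selection, least angle regression (LAR), the Lasso path and the greedy pursuits all admit variables one at a time. Consider a Gaussian design with $s$ coefficients of unit size among $p$, and noise variance $\sigma^2$. No such method is known to find the relevant variables from appreciably fewer than $2(s+\sigma^2)\log(p/s)$ observations, although exhaustive search can succeed with far fewer. We prove that no stepwise procedure can do so, whatever its entrance rule or computing power. Under mild growth conditions, the critical sample size satisfies
$$\sqrt{n/(s+\sigma^2)}=\sqrt{2\log(p/s)}-\sqrt{\log\log(p/s)}+o(1).$$
Forward selection attains this boundary, while LAR does not. The same argument shows that, below $2(s+\sigma^2)\log(p/s)$, every model selection criterion has traps for local search and bottlenecks for Markov chain sampling. The constant 2 is again exact. The results for LAR use a recent description of it through Gram–Schmidt innovations.

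## 1 Introduction

Efroymson (1960) described stepwise regression as an automatic way to build a linear model. Its descendants include orthogonal matching pursuit (OMP), least angle regression (LAR; Efron et al., 2004), path algorithms for the Lasso and iterative thresholding. A standard benchmark for these methods is a regression with $n$ observations, $p$ independent Gaussian regressors, $s$ coefficients of unit size and noise variance $\sigma^2$.

Without noise, Tropp and Gilbert (2007) showed that OMP makes no wrong selection once $n$ exceeds about $4s\log p$. Fletcher and Rangan (2012) lowered this to $2s\log(p-s)$, which matches the threshold of Wainwright (2009) for the Lasso; see Wen et al. (2020) for signal-dependent refinements. If wrong selections are tolerated, order $s\log(p/s)$ suffices for OMP (Zhang, 2011) and for message passing (Takeuchi, 2024). The quantity
$$2(s+\sigma^2)\log(p/s)\tag{1}$$
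recurs in this literature. For $\sigma=0$ it is the threshold of basis pursuit (Donoho and Tanner, 2009), and marginal screening finds most of the relevant variables above it (cf. Bandeira et al., 2022). At high signal-to-noise ratio, however, exhaustive search needs only about $2s\log(p/s)/\log(1+s/\sigma^2)$ observations (Reeves et al., 2019).

Whether a better rule for admitting or exchanging variables could go below (1) has remained open. Gamarnik and Zadik (2022) conjectured that the gap is computational. They proved that the least squares criterion traps local search when $s$ is very small and $n\le cs\log p$ for a small constant $c$, and Chen et al. (2024) studied the corresponding low-temperature Markov chains. These results concern particular criteria and do not identify the constant. The low-degree bounds of Bandeira et al. (2022) concern a related testing problem and reach the constant 2 only as $\log s/\log p\to0$. For proportional $n$, $p$ and $s$, Celentano et al. (2020) bound first-order methods with a fixed number of iterations. In that regime Su et al. (2017) show that false selections come early on the Lasso path, and Su (2018) studies the first false selection of three procedures. We know of no earlier sharp bound that holds for every entrance rule and any number of steps.

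We obtain such a bound. In developing inference for LAR with $p<n$, Gregory and Nordman (2026) rewrite the algorithm as a Gram–Schmidt process. Each candidate column then competes through an explicit criterion involving only itself, the response and the active columns. We take this form of criterion, which OMP and forward selection share, as the definition of a stepwise procedure. It implies that relevant columns which have not yet entered can be treated as noise, so the early part of any path faces a regression problem with very low signal-to-noise ratio. There, even exhaustive search gains essentially nothing over marginal screening.

Section 2 defines stepwise procedures, and Section 3 develops their basic properties. Section 4 gives a finite-sample bound on false entrances and determines the critical sample size. Section 5 treats local search and Markov chains, and Section 6 concludes. All proofs are in the Appendix.

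The bounds need no complexity assumption. They settle the question for the stepwise and local methods defined below, and make no claim about arbitrary polynomial-time algorithms.

## 2 Stepwise selection algorithms

Throughout, we observe $X=[x_1,\dots,x_p]$ and
$$y=X\beta+\sigma\xi,$$
where $X\in\mathbb R^{n\times p}$ and $\xi\in\mathbb R^n$ have independent standard normal entries and $\sigma\ge0$. The vector $\beta$ is fixed, with support $S$ of size $s<p$. Variables in $S$ are *true* and the others are *false*. We call $\beta$ *flat* if $|\beta_j|=1$ for all $j\in S$.

In asymptotic statements $p\to\infty$, and $n,s,\sigma,\beta$ and the procedure may all depend on $p$. "With high probability" means with probability tending to one.

Let $\mathcal A_k=\{j_1,\dots,j_k\}$ be the variables admitted in the first $k$ steps, let $P_k$ project onto their span, and put $r_k=(I-P_k)y$. On step $k$, marginal screening admits the remaining column $x$ that maximizes $|x^Ty|$, and OMP maximizes $|x^Tr_{k-1}|$. Forward selection maximizes
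$$\frac{|x^Tr_{k-1}|}{\|(I-P_{k-1})x\|}.\tag{2}$$

LAR works with normalized columns $\bar x=x/\|x\|$. Its equi-angular vector $a_k$ is the unit vector in the active span having a common inner product $A_k>0$ with all signed active columns. Gregory and Nordman (2026, Lemma 9) show that LAR admits the maximizer of
$$\frac{|\bar x^Tr_{k-1}|}{1-\operatorname{sign}(\bar x^Tr_{k-1})\,\bar x^Ta_{k-1}/A_{k-1}},\tag{3}$$
where $a_0/A_0=0$. Their derivation needs only the active columns to be linearly independent. We set (2) and (3) to zero wherever they are undefined. These criteria suggest the following definition.

**Definition 1.** A *stepwise procedure* is a sequence of measurable real functions $\phi_1,\phi_2,\dots$. On step $k$ it admits the index $j_k\notin\mathcal A_{k-1}$ that maximizes the *score*
$$\phi_k(x_j;\,y,x_{j_1},\dots,x_{j_{k-1}}).$$
Each column carries an independent uniform label, and ties go to the larger label.

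The scores may be arbitrarily expensive to compute. For example, they may run best subset selection on all columns admitted so far. They may also be designed with knowledge of $s$, $\sigma$ and the values of the coefficients.

**Remark 2.** Algorithms that drop variables are covered by listing columns in order of first use.

For the Lasso path, let $r(\alpha)$ be the residual at penalty $\alpha$ of the Lasso fitted to the listed columns, and score $x$ by the largest $\alpha$ with $|x^Tr(\alpha)|\ge\alpha$. For matching pursuit, CoSaMP or iterative hard thresholding, run the algorithm on the listed columns together with $x$. Score $x$ first by how early it is used, and then by its absolute correlation with the residual at that iteration.

Methods that use all columns jointly from the outset, such as backward elimination, are not covered.

## 3 Understanding stepwise paths

Scores of different procedures are not comparable, so we first put all paths on one scale. A *probe* is an additional labelled standard Gaussian column, independent of the data. The *exposure* $u_k$ is the conditional probability, given the data, that a probe would have beaten the winner on at least one of the first $k$ steps. Thus $u_1\le u_2\le\cdots$. We write $U_j=u_k$ when $j=j_k$. Davies and Dümbgen (2022) use comparisons with Gaussian columns in a related way to define p-values.

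**Lemma 3.** If any columns outside $\mathcal A_k$ are deleted and $y$ is kept fixed, then $j_1,\dots,j_k$ and $u_1,\dots,u_k$ are unchanged.

Tropp and Gilbert (2007) exploit this property of OMP by deleting the false columns. We will instead delete true ones.

**Lemma 4.** Suppose the labelled columns indexed by a set $J$ are independent probes, jointly independent of $y$ and of the other labelled columns. Then, for every stepwise procedure, the variables $U_j$, $j\in J$, are independent and uniform on $(0,1)$.

On the exposure scale, false variables therefore enter as uniform order statistics. Lemma 4 is a version of the statistically equivalent blocks of Tukey (1947) and Fraser (1951), adapted to allow additional fixed columns.

We next measure how much a small set of true columns can reveal. Put
$$h=\frac{\sigma^2+\|\beta\|_2^2}{\|\beta\|_\infty^2},\qquad \nu=\sqrt{n/h},$$
so that $h=s+\sigma^2$ for flat $\beta$. For an integer $t$ with $1\le t\le s$ and $t<h$, put $f=t/h$, $\lambda=2+\log(s/t)$ and
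$$\Lambda_t=\frac12\big(\nu+\sqrt{2\lambda}\big)^2+\frac{f\nu^2}{2(1-f)}+\lambda\sqrt f.\tag{4}$$
For $R\subset S$, the *reduced data* consist of $y$ and the labelled columns indexed by $R\cup S^c$. Let $Q_R$ be the law under which $y$ has its actual distribution and these columns are independent probes, independent of $y$.

**Lemma 5.** There is an event $G$ with $P(G^c)\le e^{-t}$ for which the following holds. For each $R\subset S$ of size $t$, let $\psi_R\ge0$ be a function of the reduced data with $E_{Q_R}\psi_R\le q^t$. Then
$$E\Big[\mathbb 1_G\sum_{|R|=t}\psi_R\Big]\le e^{-t}\big(qe^{\Lambda_t}\big)^t.$$

The proof is a change of measure with a truncated likelihood ratio, a standard device in information theory (cf. Scarlett and Cevher, 2017). The relevant likelihood ratio is small because the columns in $S\setminus R$ are unobserved.

Our positive results use two further facts about least squares residuals.

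**Lemma 6.**

(i) Consider any set of steps on which $r_k\ne0$ and $\|r_k\|^2$ varies by a factor of at most two. For a probe $x$ and $a\ge1$, the maximum over these steps satisfies
$$P\big(\max_k|x^Tr_k|/\|r_k\|\ge a\mid\text{data}\big)\le7a^2e^{-a^2/2}.$$

(ii) Let $M$ be a nonrandom set with $|M|<n$ and $B^2=\sigma^2+\sum_{j\notin M}\beta_j^2>0$. Let $r$ be the residual of $y$ on $X_M$. Then
$$\big(x_j^Tr/\|r\|\big)_{j\notin M}\overset d=\big(g_j+\mu\beta_j/B\big)_{j\notin M},\qquad \mu=\chi-g_*.$$
Here the $g_j$ are independent standard normal variables, $\chi^2$ is chi-squared with $n-|M|$ degrees of freedom, and $g_*$ is standard normal but may depend on the $g_j$.

Part (i) holds because $r_k/\|r_k\|^2$ moves by orthogonal increments, as $a_k/A_k$ does in Gregory and Nordman (2026, Lemma 6). For OMP, the resulting Brownian motion was found by Fletcher and Rangan (2012).

## 4 Selection properties of stepwise paths

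### 4.1 False entrances

Let $F_t$ be the number of false variables admitted before the $t$th true one. Our first main result holds at every sample size.

**Theorem 7.** For every $\beta$, every stepwise procedure, every integer $d\ge0$ and every $t$ as in (4),
$$P(F_t\le d)\le2e^{-t}+P\big(\operatorname{Binomial}(p-s,e^{-\Lambda_t})\le d\big).$$

To interpret the bound, take $\beta$ flat. The marginal statistics $|x_j^Ty|/\|y\|$ of the true variables are roughly $N(\nu,1)$, so the $t$th largest is near $\nu+\sqrt{2\log(s/t)}$. The first term of (4) is essentially the exponent for a false variable to exceed that level. The other two terms bound all that can be gained by adapting to earlier entrances, and they vanish as $f\to0$.

The first consequence is a sharp threshold for each allowance of false entrances. Let $T_d$ be the number of true variables admitted before the $(d+1)$th false one.

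**Corollary 8.** Let $\beta$ be flat, $s\to\infty$ and $L_d=\log\{(p-s)/(d+1)\}\to\infty$. Fix $\epsilon\in(0,1)$.

(i) If $n\le2(1-\epsilon)(s+\sigma^2)L_d$, then $T_d/s\to0$ in probability for every stepwise procedure.

(ii) If $n\ge2(1+\epsilon)(s+\sigma^2)L_d$, then $T_d/s\to1$ in probability for marginal screening.

Taking $d=s$ gives (1). Taking $d=0$ and $\sigma=0$ shows that no stepwise procedure can improve the sufficient condition $2s\log(p-s)$ of Fletcher and Rangan (2012) by a constant factor for flat signals.

Theorem 7 is also informative under linear sparsity.

**Corollary 9.** Let $\beta$ be flat, $\sigma\ge0$, $s/p\to\alpha\in(0,1)$ and $n/s\to\delta\in(0,\infty)$. Fix $\epsilon,\eta\in(0,1)$. For every stepwise procedure, with high probability:

(i) $F_{\lceil\eta s\rceil}\ge cp$, where $c>0$ depends only on $\alpha,\delta,\eta$;

(ii) a false variable enters within the first $\exp\{(1+\epsilon)\sqrt{2\delta\log p}\}$ steps.

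The early false entrances described by Su et al. (2017) and Su (2018) therefore cannot be avoided by changing the entrance rule, even without noise.

**Remark 10.** A few large coefficients make $h$ small. Theorem 7 remains valid with $S$ replaced by any subset of the support, with $s$ and $h$ computed from that subset, and with $p-s$ replaced by the number of zero coefficients. One conditions on the other true columns, which Lemma 4 permits, and subtracts their contribution from $y$ in Lemma 5.

### 4.2 The critical sample size

Adaptation does help at the next order, and Theorem 7 captures the gain exactly.

**Theorem 11.** Suppose $p/s\to\infty$, $s/\log p\to\infty$ and $\sigma^2=O(s)$. Put
$$L=\log(p/s),\qquad \nu=\sqrt{\frac{n}{s+\sigma^2}},\qquad \nu_*=\sqrt{2L}-\sqrt{\log L},$$
and fix $\epsilon,\eta\in(0,1)$.

(i) Let $\nu\le\nu_*-\epsilon$ and let $\beta$ be flat. For every stepwise procedure, with high probability the first $se^{\epsilon\sqrt L}$ entrances include fewer than $s/\sqrt L$ true variables.

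(ii) Let $\nu\ge\nu_*+\epsilon$ and $\min_{j\in S}|\beta_j|\ge1$. With high probability, forward selection admits at least $(1-\eta)s$ true variables while admitting at most $s/L^2$ false ones. If $\sigma=0$, this holds with all $s$ true variables and without any condition on their sizes, and the least squares fit then equals $\beta$.

The number of entrances in (i) is much larger than $n$. Thus, below the boundary, every stepwise procedure exhausts its degrees of freedom having found almost nothing. Just above it, ordinary forward selection succeeds without using any knowledge of $s$, $\sigma$ or $\beta$ in its entrance rule.

The second term of $\nu_*$ has a simple heuristic explanation. At $\nu=\sqrt{2L}-w$, a fraction of roughly $e^{-w^2/2}$ of the true variables exceed the level $\sqrt{2L}$ by luck. Regressing them out raises the statistics of the others by roughly $\sqrt L\,e^{-w^2/2}$, which sustains the process when $w<\sqrt{\log L}$. A similar mechanism drives the successive decoder of Joseph and Barron (2014). LAR does not achieve this gain.

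**Proposition 12.** Under the growth conditions of Theorem 11, let $\sigma=0$ and $\sqrt{n/s}\le\sqrt{2L}-3$. For every $\beta$ with $s$ nonzero entries, the probability that LAR admits all true variables in its first $n-1$ steps tends to zero.

Hence, in the noiseless range $\nu_*+\epsilon\le\sqrt{n/s}\le\sqrt{2L}-3$, forward selection recovers any given signal with high probability and LAR does not.

## 5 Local search over models

Methods that add and remove variables for a long time may eventually use every column, and then the order of first use says little. Lemma 5 gives a barrier for these methods as well.

Let $\mathcal M$ consist of all subsets of $\{1,\dots,p\}$ whose size belongs to a given nonempty subset of $\{0,\dots,m\}$, where $m\le p-s$. A *criterion* is a measurable real function $H(X_M,y)$ that does not depend on the order of the columns in $X_M$. Examples are the residual sum of squares, information criteria, and negative log posteriors under exchangeable priors. Define a distribution on $\mathcal M$ by
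$$\pi(M)\propto e^{-H(X_M,y)},$$
and call $|M\cap S|$ the *overlap* of $M$.

**Theorem 13.** For every $\beta$, every criterion and every $t$ as in (4), with probability at least $1-2e^{-t}$,
$$\frac{\pi(|M\cap S|=t)}{\pi(|M\cap S|\le t)}\le\Big(\frac{m\,e^{\Lambda_t}}{p-s}\Big)^t.$$

The right side does not involve the criterion. The usual bottleneck argument (cf. Jerrum, 1992) now gives the following.

**Corollary 14.** Let $\beta$ be flat, $s\to\infty$ and $L=\log(p/s)\to\infty$. Fix $\epsilon\in(0,1)$ and $\eta\in(0,\epsilon/2)$. Suppose that $n\le2(1-\epsilon)(s+\sigma^2)L$ and $m\le s(p/s)^{\epsilon/6}$. For every criterion, with high probability:

(i) Any Markov chain with stationary law $\pi$ that adds at most one variable per move, started from $\pi$ conditioned on overlap at most $\lceil\eta s\rceil$, keeps its overlap below $\lceil\eta s\rceil$ for $\exp(\epsilon\eta sL/8)$ moves with probability $1-o(1)$.

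(ii) Some model with overlap below $\eta s$ minimizes $H$ among all models with overlap at most $\epsilon s/2$.

Conversely, suppose $n\ge2(1+\epsilon)(s+\sigma^2)L$. Then there is a criterion on models of size $s$ whose only local minimum under single swaps has overlap at least $(1-\eta)s$ with high probability.

The model in (ii) cannot be improved by exchanging up to $(\epsilon/2-\eta)s$ variables. This is the kind of obstruction found by Gamarnik and Zadik (2022). It now holds for every criterion, for all growing $s=o(p)$, and up to the exact constant.

## 6 Discussion

The entrance criterion of LAR involves one candidate column at a time. We have shown that this feature alone fixes the sample size needed for stepwise selection under a Gaussian design. To first order, no entrance rule improves on marginal screening for flat signals. To second order, the possible improvement is exactly the term $\sqrt{\log\log(p/s)}$, and forward selection achieves it.

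The second-order term grows very slowly, so Theorem 11 and Proposition 12 should not be read as a ranking of methods at moderate sizes. Corollary 14(i) uses a particular starting distribution and does not cover every initialization. Correlated designs also remain to be studied, since Lemma 4 requires independent false columns. On the other hand, the linear model enters Theorems 7 and 13 only through the likelihood ratio in Lemma 5, which suggests extensions to other response models.

## Appendix A. Proofs of Section 3 results

We use the following standard bound (Davidson and Szarek, 2001, Theorem II.13).

**(G)** For an $N\times q$ standard Gaussian matrix with $q\le N$ and for $a>0$, all singular values lie within $\sqrt q+a$ of $\sqrt N$, except with probability at most $2e^{-a^2/2}$.

The case $q=1$ controls the norm of a Gaussian vector. We write $\bar\Phi$ for the standard normal upper tail.

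**Proof of Lemma 3.** Use induction on $l\le k$. If the first $l-1$ winners are unchanged, so is the score function on step $l$. Its maximizer $j_l$ has not been deleted, so it wins again. The exposure $u_l$ depends only on $y$ and the first $l$ labelled winners. ∎

**Proof of Lemma 4.** Condition on $y$ and the labelled columns outside $J$. We prove the claim more generally, allowing the probe and the labelled columns in $J$ to have any common law $\gamma$ under which the label has no atoms. The proof is by induction on the total number of columns, and the claim is empty if $J$ is empty.

For each $j$, let $V_j$ be the $\gamma$-probability that a probe beats column $j$ on step 1. Score and label are compared lexicographically, and exact ties have probability zero. By the probability integral transform, the $V_j$ with $j\in J$ are independent and uniform. Also $U_{j_1}=V_{j_1}=u_1$.

Now condition on $j_1$ and its labelled column. The columns in $J\setminus\{j_1\}$ are independent with law $\gamma_1$, which is $\gamma$ conditioned on losing to this winner. If there are any such columns, then $u_1<1$ almost surely. Under $\gamma_1$ the label again has no atoms.

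Steps $2,3,\dots$ form a stepwise procedure on the remaining columns, and its exposures for a probe of law $\gamma_1$ are $(u_k-u_1)/(1-u_1)$. By induction, the $U_j$ with $j\in J\setminus\{j_1\}$ are conditionally independent and uniform on $(u_1,1)$. The probability integral transform for $\gamma_1$ shows that the corresponding $V_j$ have the same conditional law. Hence $(U_j)_{j\in J}$ has the law of $(V_j)_{j\in J}$. ∎

**Proof of Lemma 5.** Fix $R$. Put $v=\sigma^2+\|\beta\|^2$ and $\rho^2=\|\beta_R\|^2/v$, so that $\rho^2\le f<1$. Define
$$\zeta=\frac{y}{\sqrt v},\qquad \zeta'=\frac{y-X_R\beta_R}{\sqrt{v(1-\rho^2)}}.$$
The density of the reduced data with respect to $Q_R$ is the conditional density of $y$ given $X_R$, divided by the marginal density of $y$. Its logarithm is
$$\iota_R=-\frac n2\log(1-\rho^2)+\frac12\big(\|\zeta\|^2-\|\zeta'\|^2\big).$$

Under the actual law, $\zeta$ and $\zeta'$ are standard Gaussian with coordinatewise correlation $c=\sqrt{1-\rho^2}$. Thus $\zeta-\zeta'$ and $\zeta+\zeta'$ are independent, with coordinate variances $2(1-c)$ and $2(1+c)$. The last term of $\iota_R$ therefore has the law of $\rho\,g^Tg'$, for independent standard Gaussian vectors $g,g'\in\mathbb R^n$. For $0<a<1$,
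$$\log Ee^{ag^Tg'}=-\frac n2\log(1-a^2)\le\frac{na^2}{2(1-a)}.$$
The sub-gamma tail bound (Boucheron et al., 2013, Section 2.4) gives $P(g^Tg'>\sqrt{2nb}+b)\le e^{-b}$ for $b>0$. Take $b=t\lambda$. Except with probability $e^{-t\lambda}$,
$$\iota_R\le\frac{nf}{2(1-f)}+\sqrt f\big(\sqrt{2nt\lambda}+t\lambda\big)=t(\Lambda_t-\lambda).$$

Let $G$ be the event that this inequality holds for all $R$. Since $\binom st\le(es/t)^t=e^{t(\lambda-1)}$, we have $P(G^c)\le e^{-t}$. Moreover,
$$E[\mathbb 1_G\psi_R]\le E_{Q_R}\big[e^{\iota_R}\,\mathbb 1\{\iota_R\le t(\Lambda_t-\lambda)\}\,\psi_R\big]\le e^{t(\Lambda_t-\lambda)}q^t.$$
Summing over $R$ completes the proof. ∎

**Proof of Lemma 6.** (i) For $k\le l$ we have $r_k^Tr_l=\|r_l\|^2$. Given the data, the Gaussian variables $x^Tr_k/\|r_k\|^2$ therefore have covariances $\min(\tau_k,\tau_l)$, where $\tau_k=\|r_k\|^{-2}$. They have the joint law of $W(\tau_k)$ for a Brownian motion $W$.

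By scaling, it suffices to bound the probability that $|W(\tau)|\ge a\sqrt\tau$ for some $\tau\in[1,2]$. Split $[1,2]$ into $\lceil a^2\rceil\le2a^2$ equal intervals $[\tau',\tau'']$. Each has $\tau'/\tau''\ge1-a^{-2}$. By the Brownian maximal inequality, each contributes at most
$$2\exp\{-a^2\tau'/(2\tau'')\}\le2e^{1/2}e^{-a^2/2}.$$
The claim follows because $4e^{1/2}<7$.

(ii) Condition on $X_M$. Project $[\xi,X_{M^c}]$ onto the orthogonal complement of the span of $X_M$. In orthonormal coordinates this gives a standard Gaussian matrix $\Gamma$ with $n-|M|$ rows, and $r=B\,\Gamma b$ for the unit vector $b=(\sigma,\beta_{M^c})/B$. The vector $\Gamma b$ is independent of $\Gamma(I-bb^T)$. Hence
$$\Gamma^Tr/\|r\|\overset d=\chi b+(I-bb^T)g=g+(\chi-b^Tg)\,b,$$
where $\chi=\|\Gamma b\|$ and $g$ is an independent standard Gaussian vector. Take $g_*=b^Tg$. ∎

## Appendix B. Proofs of Section 4 results

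**Proof of Theorem 7.** Put $q=e^{-\Lambda_t}$. For each $R\subset S$ of size $t$, run the procedure on the reduced data. Let $\psi_R$ be the indicator that every variable in $R$ enters this run with exposure at most $q$. Lemma 4 with $J=R$ gives $E_{Q_R}\psi_R=q^t$. By Lemma 5, the probability that some $\psi_R$ equals one is at most $2e^{-t}$.

In the run on the full data, let $k$ be the step on which the $t$th true variable enters, and let $R=\mathcal A_k\cap S$. By Lemma 3, deleting $S\setminus R$ changes neither the first $k$ steps nor their exposures. Thus $u_k\le q$ implies $\psi_R=1$, and so $P(u_k\le q)\le2e^{-t}$.

If $u_k>q$, every false variable with $U_j\le q$ has entered before step $k$. By Lemma 4 with $J=S^c$, the number of such variables is $\operatorname{Binomial}(p-s,q)$. A union bound gives the result. ∎

**Proof of Corollary 8.** (i) Fix $\eta\in(0,\epsilon/2)$. For $\eta s\le t\le\epsilon s/2$ we have $f\le\epsilon/2$ and $\lambda=O(1)$. Uniformly over these $t$, for large $p$,
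$$\Lambda_t\le\frac{1-\epsilon}{1-\epsilon/2}\,L_d+O(\sqrt{L_d})\le(1-\epsilon/3)L_d.\tag{5}$$
Take $t=\lceil\eta s\rceil$. The binomial variable in Theorem 7 has mean at least $(d+1)e^{\epsilon L_d/3}$, so Chebyshev's inequality gives $P(T_d\ge t)=P(F_t\le d)\to0$. Since $\eta$ may be arbitrarily small, (i) follows.

(ii) Put $z=\sqrt{2(1+\epsilon/2)L_d}$ and apply Lemma 6(ii) with $M=\emptyset$. The expected number of false variables with $|x_j^Ty|/\|y\|\ge z$ is at most $2(d+1)e^{-\epsilon L_d/2}$. Hence there are at most $d$ of them with high probability. For each true variable, the same statistic is $\nu+O_P(1)$, and $\nu-z\to\infty$. The expected fraction of true variables below $z$ therefore tends to zero. ∎

**Proof of Corollary 9.** Here $\nu^2\le\delta+o(1)$ and $f\le t/s$. For $t=\lceil\eta s\rceil$, the quantity $\Lambda_t$ is eventually bounded by a constant depending only on $\delta$ and $\eta$. Theorem 7 gives (i).

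For (ii), take $t=\lfloor\exp\{(1+\epsilon)\sqrt{2\delta\log p}\}\rfloor$. Then $\lambda\le2+\log p-\log t$ and $\lambda\sqrt f\to0$, so
$$\Lambda_t\le\log p-\log t+(1+o(1))\sqrt{2\delta\log p}.$$
Hence $(p-s)e^{-\Lambda_t}\to\infty$, and Theorem 7 gives $P(F_t=0)\to0$. ∎

**Proof of Theorem 11(i).** Take $t=\lceil s/(\sqrt L\log L)\rceil$, which tends to infinity because $s/L\to\infty$. Then
$$\sqrt{2\lambda}\le\sqrt{\log L}+o(1),\qquad f\nu^2=O(\sqrt L/\log L),\qquad \lambda\sqrt f\to0.$$
Consequently,
$$\Lambda_t\le\tfrac12\big(\sqrt{2L}-\epsilon+o(1)\big)^2+o(\sqrt L)=L-\big(\sqrt2\,\epsilon-o(1)\big)\sqrt L.$$
The binomial mean in Theorem 7 is therefore of larger order than $se^{\epsilon\sqrt L}$. Thus $F_t>se^{\epsilon\sqrt L}$ with high probability. ∎

**Proof of Theorem 11(ii).** All inequalities below are for large $p$. By changing signs of columns, and rescaling if $\sigma=0$, we may assume $\beta_j\ge1$ on $S$. Note that $n\ge sL$. Put
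$$d=\lfloor s/L^2\rfloor,\qquad \kappa=\frac{\log L}{\sqrt L},\qquad z=\sqrt{2L}+\epsilon/2.$$
Let $s_k=|S\setminus\mathcal A_k|$ and $Z_k=\max_j|x_j^Tr_k|/\|r_k\|$. Set $\eta_0=\eta$ if $\sigma>0$, and $\eta_0=0$ otherwise. Let $K$ be the first $k$ at which either $s_k\le\eta_0s$ or $d+1$ false variables have entered. Then $K\le2s$. We must show that the second alternative is unlikely.

The number of sets $D$ of at most $d$ false variables is at most $(eL^2p/s)^{s/L^2}=e^{O(s/L)}$. By (G), with high probability both of the following hold:

- (E1) For all such $D$, the singular values of $[\xi,X_{S\cup D}]$ are within $3\sqrt s$ of $\sqrt n$.
- (E2) All column norms are within $3\sqrt{\log p}$ of $\sqrt n$.

Under (E1), $r_k\ne0$ for $k<K$. Steps 1 and 2 show that, with high probability, $Z_k\ge z$ for all $k<K$. Steps 3 and 4 turn this into a bound on false entrances.

*Step 1: at most $\kappa s$ true variables have entered.* Fix a nonrandom set $M$ containing at most $\kappa s$ true and $d$ false variables. The number of such sets is at most
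$$(e/\kappa)^{\kappa s}e^{O(s/L)}=\exp\{O(s(\log L)^2/\sqrt L)\}.\tag{6}$$
Use the representation in Lemma 6(ii). Since $\sqrt n-\sqrt{n-|M|}=o(\sqrt s)$, (G) gives
$$\mu\ge\mu_0:=\sqrt n-\epsilon\sqrt s/8,$$
except with probability $e^{-cs}$ for some $c=c(\epsilon)>0$.

For $j\in S\setminus M$, define the nonrandom numbers $b_j=\mu_0\beta_j/B$. There are $s'\ge(1-\kappa)s$ of them. Since $\beta_j\ge1$, their mean square is at least
$$\frac{\mu_0^2}{s'+\sigma^2}\ge(\nu_1+\epsilon/8)^2,\qquad\text{where }\nu_1=\nu_*+3\epsilon/4.$$
Put $w=\sqrt{\log L}-\epsilon/4$, so that $z=\nu_1+w$. Let $J$ index the $\lceil s/\log L\rceil$ largest $b_j$. There are two cases.

Suppose first that $b_j\ge\nu_1$ for all $j\in J$. When $\mu\ge\mu_0$, some normalized correlation reaches $z$ unless $g_j<w$ throughout $J$. The latter event has probability at most $\exp\{-|J|\bar\Phi(w)\}$. The normal tail satisfies $\bar\Phi(w)\ge L^{-1/2}e^{\epsilon\sqrt{\log L}/5}$, so
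$$|J|\,\bar\Phi(w)\ge s(\log L)^3/\sqrt L.$$

Suppose instead that some $b_j$ with $j\in J$ is below $\nu_1$. Then so is every $b_j$ outside $J$, and
$$\frac1{|J|}\sum_{j\in J}b_j^2\ge\nu_1^2+\frac{\epsilon\nu_1s'}{4|J|}\ge\nu_1^2+\frac{\epsilon\nu_1\log L}{8}\ge(z+2)^2.$$
The last inequality uses $w=O(\sqrt{\log L})$. Except with probability $e^{-|J|/3}$, we have $\|g_J\|\le2\sqrt{|J|}$. When also $\mu\ge\mu_0$, the triangle inequality shows that the normalized correlations on $J$ have root mean square at least $z$.

In either case, the probability that no normalized correlation reaches $z$ is at most $2\exp\{-s(\log L)^3/\sqrt L\}$. By (6), a union bound covers all $M$, including the random sets $\mathcal A_k$ in question.

*Step 2: more than $\kappa s$ true variables have entered.* Fix such a $k<K$ and put $O=S\setminus\mathcal A_k$. Let $\Sigma$ be the Gram matrix of $(I-P_k)[\xi,X_O]$, and let $b=(\sigma,\beta_O)$. The matrix $\Sigma$ is a Schur complement of a Gram matrix covered by (E1), so its eigenvalues lie between $(\sqrt n-3\sqrt s)^2$ and $(\sqrt n+3\sqrt s)^2$. In particular, $\|\Sigma-nI\|\le7\sqrt{ns}$.

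Since $X_O^Tr_k=(\Sigma b)_O$ and $\|r_k\|^2=b^T\Sigma b$,
$$\sqrt{s_k}\,Z_k\ge\frac{n\|\beta_O\|-7\sqrt{ns}\,\|b\|}{(\sqrt n+3\sqrt s)\|b\|}\ge\sqrt n\,\frac{\|\beta_O\|}{\|b\|}-10\sqrt s.$$
Using $\|\beta_O\|^2\ge s_k$, we obtain
$$Z_k\ge\sqrt{\frac n{s_k+\sigma^2}}-10\sqrt{\frac s{s_k}}.$$
If $\sigma=0$, this is at least $(\nu-10)(1+\kappa/2)$. If $\sigma>0$, it is at least $\nu(1+c'\kappa)-10/\sqrt\eta$ for a constant $c'>0$, because $\sigma^2=O(s)$. Both bounds exceed $z$, since $\nu_*\kappa$ has order $\log L$ while $z-\nu_*$ has order $\sqrt{\log L}$.

*Step 3: bounding the exposure.* Work on the event that (E1), (E2) and $\min_{k<K}Z_k\ge z$ all hold. For $k<l<K$, (E1) gives
$$\|r_k\|^2-\|r_l\|^2=\|P_lr_k\|^2\le\frac2n\|X_{\mathcal A_l}^Tr_k\|^2\le\frac{2(l-k)}n\,Z_k^2\,\|r_k\|^2,\tag{7}$$
an inequality of the kind used by Das and Kempe (2011).

Group the steps $0\le k<K$ by the value of $\lfloor\log_2\|r_k\|^2\rfloor$, and number the nonempty groups in order of occurrence. Let $z_i$ be the minimum of $Z_k$ on group $i$, attained at $k_i$. The squared residual norm at least halves between $k_i$ and $k_{i+2}$. Hence (7) gives $z_i^{-2}\le4(k_{i+2}-k_i)/n$ for all but the last two groups, and
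$$\sum_iz_i^{-2}\le\frac{8K}n+\frac2{z^2}\to0.\tag{8}$$

Let $x$ be a probe. By (G), except with conditional probability $2p^{-2}$,
$$\|(I-P_k)x\|\ge\|(I-P_K)x\|\ge\sqrt{n-2s}-3\sqrt{\log p}\qquad\text{for all }k<K.$$
By (2) and (E2), the winning score on step $k+1$ is at least $Z_k\|r_k\|/(\sqrt n+3\sqrt{\log p})$. Outside the exceptional event, the probe can therefore win that step only if
$$|x^Tr_k|/\|r_k\|\ge(1-\theta)Z_k,\qquad 1-\theta=\frac{\sqrt{n-2s}-3\sqrt{\log p}}{\sqrt n+3\sqrt{\log p}}.$$
Since $n\ge sL$ and $s/\log p\to\infty$, we have $\theta=o(L^{-1/2})$. Thus the numbers $\tilde z_i=(1-\theta)z_i$ are all at least $z'=\sqrt{2L}+\epsilon/4$.

Apply Lemma 6(i) to each group. Because $a^4e^{-a^2/2}$ decreases for $a\ge2$, (8) gives
$$u_K\le2p^{-2}+7\sum_i\tilde z_i^{\,2}e^{-\tilde z_i^2/2}\le2p^{-2}+7z'^4e^{-z'^2/2}=:\bar u.$$

*Step 4: counting false entrances.* When $u_K\le\bar u$, every false variable in $\mathcal A_K$ has $U_j\le\bar u$. The number $\bar u$ is nonrandom. By Lemma 4 and Markov's inequality, the probability that at least $d+1$ false variables satisfy $U_j\le\bar u$ is at most
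$$\frac{p\bar u}{d+1}\le\frac2p+O\big(L^4e^{-\epsilon\sqrt{2L}/4}\big)\to0.$$
With high probability, therefore, $\mathcal A_K$ contains at most $d$ false variables and $s_K\le\eta_0s$. If $\sigma=0$, then $\mathcal A_K\supset S$ and its columns are linearly independent by (E1). The least squares fit is then $\beta$. ∎

**Proof of Proposition 12.** We may assume $n\ge s$. By (G), with high probability (E2) holds and $\|X_S\|\le\sqrt n+1.5\sqrt s$. Work on this event, and suppose the last true variable enters on step $K<n$.

Let $\hat y_{K-1}$ be the current LAR fit, and let $C_K>0$ be the largest absolute correlation of a normalized column with $y-\hat y_{K-1}$. LAR satisfies
$$P_Ky=\hat y_{K-1}+(C_K/A_K)\,a_K$$
(Efron et al., 2004; Gregory and Nordman, 2026, Proposition 5). Since $P_Ky=y$, the residual is $(C_K/A_K)a_K$.

A probe $x$ that wins none of the first $K$ steps could be added to the design without changing those steps. Its absolute correlation with the residual is then at most $C_K$, that is, $|x^Ta_K|\le A_K\|x\|$.

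All true columns are active, so $\sqrt s\,A_K=\|\bar X_S^Ta_K\|\le\|\bar X_S\|$, where $\bar X_S$ has normalized columns. Except with conditional probability $2p^{-2}$,
$$A_K\|x\|\le\big(\sqrt{n/s}+1.5\big)\frac{\sqrt n+3\sqrt{\log p}}{\sqrt n-3\sqrt{\log p}}\le\sqrt{2L}-1.$$
Put $q=\bar\Phi(\sqrt{2L}-1)$. Since $x^Ta_K$ is standard normal, $u_K\ge2q-2p^{-2}>q$. Every false variable with $U_j\le q$ must therefore have entered before step $K$.

By Lemma 4, the number of such variables is binomial with mean $(p-s)q\ge se^{\sqrt L}$. With high probability it exceeds $2sL\ge n$, which is incompatible with $K<n$. ∎

## Appendix C. Proofs of Section 5 results

**Proof of Theorem 13.** For $R\subset S$ of size $t$, define
$$\psi_R=\frac{\sum_{M\in\mathcal M:\,M\cap S=R}e^{-H(X_M,y)}}{\sum_{M\in\mathcal M:\,M\cap S\subset R}e^{-H(X_M,y)}}.$$
This is a function of the reduced data, and the ratio in the theorem is at most $\sum_R\psi_R$.

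The quantity $\psi_R$ is the probability that a model drawn from these weights, among subsets of $R\cup S^c$, contains $R$. Under $Q_R$ the $p-s+t$ columns are exchangeable given $y$. After averaging over the data, the drawn model is therefore uniform given its size. Hence
$$E_{Q_R}\psi_R\le\binom mt\Big/\binom{p-s+t}t\le\Big(\frac m{p-s}\Big)^t.$$
Apply Lemma 5 with $q=m/(p-s)$, followed by Markov's inequality. ∎

**Proof of Corollary 14.** The calculation in (5), with $L$ in place of $L_d$, gives $me^{\Lambda_t}/(p-s)\le e^{-\epsilon L/7}$ for $\eta s\le t\le\epsilon s/2$. By Theorem 13 and a union bound, except with probability $4e^{-\eta s}$,
$$\frac{\pi(|M\cap S|=t)}{\pi(|M\cap S|\le t)}\le e^{-\epsilon\eta sL/7}\qquad\text{for all such }t.\tag{9}$$

(i) Take $t=\lceil\eta s\rceil$. The starting law is bounded pointwise by $\pi/\pi(|M\cap S|\le t)$, and stationarity preserves this bound at all later times. At any given time, the chain thus has overlap $t$ with probability at most the right side of (9). It cannot pass this level without visiting it, so a union bound over times proves (i).

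(ii) Apply (9) to the criterion $aH$, where $a>0$. Let $\omega_a$ be the probability under the resulting $\pi$ of overlap at least $\eta s$, conditional on overlap at most $\epsilon s/2$. Summing (9) over $t$ shows that, for large $p$ and uniformly in $a$,
$$P(\omega_a>1/2)\le4e^{-\eta s}.$$
Let $a\to\infty$. Then $\omega_a$ converges to the fraction of the restricted minimizers of $H$ that have overlap at least $\eta s$. By Fatou's lemma, this fraction exceeds $1/2$ with probability at most $4e^{-\eta s}$, which proves (ii).

For the converse, take $H(X_M,y)=-\sum_{j\in M}|x_j^Ty|$ on models of size $s$. Almost surely, its only local minimum under single swaps consists of the first $s$ entrances of marginal screening. Apply Corollary 8(ii) with $d=\lfloor\eta s\rfloor$ and with $\epsilon/2$ in place of $\epsilon$, noting that $L_d=L+O(1)$. With high probability, at least $(1-\eta)s$ true variables precede the $(d+1)$th false one. The first $s$ entrances then contain at least $(1-\eta)s$ true variables. ∎
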